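\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title[Galois groups with restricted ramification]
{Invariable generation of Galois groups\\ with restricted ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shafarevich asked whether the Galois group $G_{K,S}$ of the maximal
extension of a number field $K$ unramified outside a finite set $S$ is
finitely generated. We study the form of this question in which the
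generators are specified only up to conjugacy, as Frobenius elements are.
Our main result is that the answer is then negative whenever $S$ contains
the places above two primes. One prime suffices to rule out finitely many
decomposition groups. We also show that the tame fundamental group of a
curve over a finite field is invariably generated by finitely many
elements if and only if the curve is not hyperbolic.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field and $S$ a finite set of places of $K$ containing
the archimedean ones. Write $K_S$ for the maximal extension of $K$
unramified outside $S$, and $G_{K,S}=\Gal(K_S/K)$. In 1962 Shafarevich
\cite{Sh} asked whether $G_{K,S}$ is topologically finitely generated.
As far as we know this is still open. It is known that $G_{K,S}$ is
generated by finitely many full conjugacy classes (see
\cite[Chapter X]{NSW}).

The elements of $G_{K,S}$ that arithmetic provides, such as Frobenius
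elements, are defined only up to conjugacy. So one would like a finite
list of conjugacy classes for which \emph{every} choice of representatives
generates the group. The goal of this paper is to show that there is
usually no such list.

Throughout, subgroups of profinite groups are closed and generation is
topological. Subgroups $D_1,\dots,D_k$ of $G$ \emph{invariably generate}
$G$ if $G=\gen{D_1^{x_1},\dots,D_k^{x_k}}$ for all $x_1,\dots,x_k\in G$.
Elements $g_i$ do so if the subgroups $\gen{g_i}$ do. We call $G$
\emph{FIG} if finitely many elements invariably generate it. The notion
goes back to Dixon \cite{Di}; see \cite{Ha} for a recent survey.

Our main result is the following.

\begin{theorem}\label{main}
Suppose that $S$ contains all the places of $K$ above two distinct
rational primes. Then $G_{K,S}$ is not FIG, and neither is its maximal
prosolvable quotient.
\end{theorem}

Here ``prosolvable'' cannot be replaced by ``pronilpotent''. Indeed,
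$G_{K,S}^{\ab}$ is finitely generated by class field theory, and elements
generating the abelianization of a pronilpotent group generate that group
invariably.

\begin{corollary}\label{cor}
Let $K$ and $S$ be as in Theorem \ref{main}.

{\rm (i)} Any finitely many elements of $G_{K,S}$ have conjugates which
generate a subgroup of infinite index.

{\rm (ii)} For every $k$ there is a finite solvable Galois extension of
$K$, unramified outside $S$, whose Galois group is not invariably
generated by $k$ elements.
\end{corollary}

For Frobenius elements one prime is enough, and we may even replace them
by whole decomposition groups, at ramified places as well. Say that a place
$v$ of $K$ \emph{lifts} to a finite extension $L$ if $L_w=K_v$ for some
place $w\mid v$ of $L$.

\begin{theorem}\label{local}
Let $p$ be a prime, $T$ a finite set of places of $K$, and
$\varepsilon>0$. There is a finite extension $L\ne K$ of $K$, unramified
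at all finite places not above $p$, such that every $v\in T$ lifts to $L$
and the primes which lift to $L$ have density greater than
$1-\varepsilon$.

In particular, if $S$ contains the places above $p$, then $G_{K,S}$ is not
invariably generated by finitely many decomposition groups.
\end{theorem}

The number $\varepsilon$ cannot be removed. By the theorems of Jordan and
Chebotarev, the Frobenius elements at any set of primes of density one
generate $G_{K,S}$ invariably.

Over function fields we obtain a complete answer. Let $X$ be a smooth
geometrically connected curve over $\F_q$, of genus $\gamma$ and with $\nu$
geometric points at infinity. It is \emph{hyperbolic} if
$2\gamma-2+\nu>0$. Its tame fundamental group $\pi_1^t(X)$ is finitely
generated by a theorem of Grothendieck. This is therefore a setting in
which the analogue of Shafarevich's question has a positive answer.

\begin{theorem}\label{curves}
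The group $\pi_1^t(X)$ is FIG if and only if $X$ is not hyperbolic. In
particular, the \'etale fundamental group of a smooth projective curve
over a finite field is FIG if and only if the genus is at most $1$.
\end{theorem}

The closest earlier results that we know of concern other groups. Kantor,
Lubotzky and Shalev \cite{KLS} proved that profinite completions of
Fuchsian groups are not FIG, while those of arithmetic groups with the
congruence subgroup property are. Detomi and Lucchini \cite{DL2} proved
that finitely generated prosolvable groups need not be FIG.
Theorem \ref{curves} does not follow from the result on Fuchsian groups,
even apart from the characteristic. The Frobenius acts on the geometric
fundamental group, and in general an extension by a procyclic group can be
FIG although its kernel is not even finitely generated.

We should say what is not proved here. We have not seen the invariable
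form of Shafarevich's question in print, and our results do not decide the
original question. They show that, for $S$ as in Theorem \ref{main}, any
finite generating set of $G_{K,S}$ is destroyed by suitably conjugating
its members. When $S$ contains the places above only one prime we handle
decomposition groups and almost all finite tuples of elements, but not all
tuples.

In each proof we construct a transitive affine action in which all the
given elements have fixed points. The cohomological test for this
(Lemma \ref{count}) is a form of a criterion of Detomi and Lucchini
\cite{DL1}. For Theorem \ref{curves} we choose a prime by Chebotarev's
theorem after the elements are given, as is done for linear groups in
\cite[Section 3]{KLS}. We also use the construction, due to Malestein and
Putman \cite{MP}, of representations in which prescribed elements have no
fixed vector. It was extended to closed surfaces by Klukowski \cite{Kl};
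we include a proof of the version that we need.

The paper is arranged as follows. Section 2 collects some lemmas. Number
fields are treated in Section 3 and curves in Section 4. Section 5 lists
some remaining questions.

\section{Preliminary results}

All actions and modules are continuous. We begin with a standard
observation.

\begin{lemma}\label{fix}
Suppose that a profinite group $G$ acts transitively on a finite set with
at least two points, and that each of the subgroups $D_1,\dots,D_k$ fixes
a point. Then these subgroups do not invariably generate $G$.
\end{lemma}

\begin{proof}
Each $D_i$ has a conjugate inside the stabilizer of one chosen point.
\end{proof}

The next two lemmas supply such actions.

\begin{lemma}\label{count}
Let $V$ be an irreducible module for a profinite group $G$ over a finite
field of characteristic $p$. Suppose that some $N\lhd G$ acts on $V$
through a group of order prime to $p$, with $V^N=0$. If
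$$
\dim H^1(G,V)>\sum_{i=1}^k\dim H^1(\gen{g_i},V),
$$
then $g_1,\dots,g_k$ do not invariably generate $G$.
\end{lemma}

\begin{proof}
Some nonzero class in $H^1(G,V)$ restricts to zero on every $\gen{g_i}$.
As an $\F_pG$-module, $V$ is the sum of the scalar multiples of one simple
submodule, so it is semisimple. Projecting to a suitable simple summand
$W$, we obtain a cocycle $c:G\to W$ which is not a coboundary but is a
coboundary on each $\gen{g_i}$. Let $G$ act on $W$ by $g*w=gw+c(g)$.
Then each $g_i$ has a fixed point.

Let $C$ be the kernel of the linear action on $W$. The image of $N$ in
$G/C$ is a normal $p'$-subgroup with no nonzero fixed vector. Hence
$H^1(G/C,W)=0$ by inflation--restriction, and so $c|_C\ne0$. Now $c|_C$ is
a $G$-equivariant homomorphism to the simple module $W$, so it is onto.
Thus $C$ acts transitively on $W$, and Lemma \ref{fix} applies.
\end{proof}

\begin{lemma}\label{split}
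Let $r$ be a prime and $E$ a finite abelian normal $r$-subgroup of a
profinite group $G$. Suppose that $G/E$ has a finite normal subgroup $A$
of order prime to $r$ with $E^A=0$. Then $G$ acts on the set $E$, with $E$
acting by translations, in such a way that every $g\in G$ with $E^g=0$ has
exactly one fixed point.
\end{lemma}

\begin{proof}
By the Schur--Zassenhaus theorem, $E$ has a complement $A_0$ in the
preimage of $A$, and all such complements are conjugate. Let $H=N_G(A_0)$.
The Frattini argument gives $G=EH$, and $E\cap H=E^A=0$. Identify $G/H$
with $E$. Then $g=eh$ acts by $v\mapsto e+gv$, where $gv$ denotes the
conjugation action. If $E^g=0$ then $1-g$ is bijective on $E$, so the
equation $v=e+gv$ has exactly one solution.
\end{proof}

We also need a standard consequence of Chebotarev's theorem.

\begin{lemma}\label{orders}
Let $\alpha_1,\dots,\alpha_b$ be nonzero elements of a number field $F$,
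none of them a root of unity, and let $M\ge2$. There are infinitely many
primes $\mathfrak r$ of $F$ of degree one modulo which the multiplicative
order of every $\alpha_j$ is divisible by $M$.
\end{lemma}

\begin{proof}
Let $F_\infty=F(\mu_{M^\infty})$. For each $j$ and each prime $s\mid M$,
the $s$-power roots of $\alpha_j$ define a Kummer homomorphism
$\kappa_{j,s}:\Gal(\overline F/F_\infty)\to\Z_s(1)$.

We claim that $\kappa_{j,s}\ne0$. Otherwise $x^{s^a}-\alpha_j$ has abelian
Galois group over $F$ for all $a$. By Schinzel's theorem on abelian
binomials \cite[Theorem 2]{Sc}, $\alpha_j^w$ is then an $s^a$-th power in
$F$ for all $a$, where $w$ is the number of roots of unity in $F$. This is
impossible, since $F^*$ modulo torsion is free abelian.

The kernels of the $\kappa_{j,s}$ therefore have Haar measure zero, and we
can choose $\tau$ outside all of them. For $a$ large, $\tau$ multiplies
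each $\alpha_j^{1/M^a}$ by a root of unity $\zeta_j$ whose order is
divisible by $M$. Apply Chebotarev's theorem to a finite Galois extension
of $\Q$ containing $F$, $\mu_{M^a}$ and all the $\alpha_j^{1/M^a}$. We
obtain infinitely many primes of that extension with Frobenius element
$\tau$. Let $r$ be the rational prime below one of them. Since $\tau$
fixes $F(\mu_{M^a})$, the prime of $F$ below it has degree one and
$r\equiv1\pmod{M^a}$. With finitely many exceptions we have
$\alpha_j^{(r-1)/M^a}\equiv\zeta_j$, and the reduction of $\zeta_j$ has
the same order as $\zeta_j$. The result follows.
\end{proof}

\section{Number fields}

In this section we prove Theorems \ref{main} and \ref{local} and Corollary
\ref{cor}.

Suppose first that $S$ contains the places above two primes $p\ne\ell$,
and let $G$ be the maximal prosolvable quotient of $G_{K,S}$. Let
$U\lhd G$ be an open subgroup whose fixed field $L$ is totally imaginary,
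and put $H=G/U=\Gal(L/K)$. The prime $\ell$ will provide an irreducible
module, and the prime $p$ will provide its cohomology.

\begin{lemma}\label{character}
There is a finite field $\F$ of characteristic $p$ and a nontrivial
character $\chi:U\to\F^*$ of $\ell$-power order whose stabilizer in $H$ is
trivial.
\end{lemma}

\begin{proof}
By class field theory, the number of independent $\Z_\ell$-extensions of a
number field $F$ lies between $r_2(F)+1$ and $[F:\Q]$, where $r_2(F)$ is
the number of complex places \cite[Theorem 13.4]{Wa}. These extensions are
unramified at all places not above $\ell$. Hence the $\Q_\ell H$-module
$Y=\Hom(U,\Q_\ell)$ is finite dimensional, with $\dim Y>[L:\Q]/2$.

Let $1\ne h\in H$, let $U'$ be the preimage of $\gen h$ in $G$, and let
$L'$ be its fixed field. Restriction identifies $\Hom(U',\Q_\ell)$ with
$Y^h$. Therefore
$$
\dim Y^h\le[L':\Q]\le[L:\Q]/2<\dim Y.
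$$
So there is a nonzero $\varphi\in Y$ fixed by no $h\ne1$, and we may
assume that it takes values in $\Z_\ell$. For large $m$, the reduction of
$\varphi$ modulo $\ell^m$ is still nonzero and has trivial stabilizer.
Let $\F$ contain a primitive $\ell^m$-th root of unity $\zeta$, and set
$\chi=\zeta^\varphi$.
\end{proof}

Let $V=\Ind_U^G\chi$. Its restriction to $U$ is the sum of $|H|$ distinct
nontrivial characters, and $H$ permutes the corresponding lines regularly.
Thus $V$ is irreducible, $V^U=0$, and $U$ acts through an $\ell$-group.

\begin{lemma}\label{dimensions}
{\rm (i)} $\dim H^1(G,V)\ge|H|/2$.

{\rm (ii)} If the image of $g\in G$ in $H$ has order $e$, then
$\dim H^1(\gen g,V)\le|H|/e$.

{\rm (iii)} If $\gen g\cap U=1$, then $H^1(\gen g,V)=0$.
\end{lemma}

\begin{proof}
Since $S$ contains the places above $p$, Tate's Euler characteristic
formula \cite[Theorem I.5.1]{Mi} applies. With
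$h^i=\dim H^i(G_{K,S},V)$, it states that
$$
h^0-h^1+h^2=\sum_{v\mid\infty}\dim H^0(K_v,V)-[K:\Q]\dim V.
$$
A complex place contributes $\dim V$ to the sum. As $L$ is totally
imaginary, complex conjugation at a real place has order $2$ in $H$. It
interchanges the $|H|$ lines in pairs, so this place contributes
$\frac12\dim V$. Hence $h^1\ge\frac12[K:\Q]\dim V\ge|H|/2$. A cocycle
$G_{K,S}\to V$ defines an affine action with finite solvable image, so it
factors through $G$. This proves (i).

By Mackey's formula, the restriction of $V$ to $\gen g$ is the direct sum
of $|H|/e$ modules induced from characters of the procyclic group
$\gen g\cap U$. By Shapiro's lemma, $H^1$ of each summand has dimension at
most $1$, and it vanishes if $\gen g\cap U=1$. This proves (ii) and (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Quotients of FIG groups are FIG, so it is enough to consider $G$. Let
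$g_1,\dots,g_k\in G$. Choose an open subgroup $U\lhd G$ so small that

(a) its fixed field contains $\mu_{p\ell}$, and so is totally imaginary;

(b) $\gen{g_i}\cap U=1$ whenever $g_i$ has finite order;

(c) $g_i$ has order greater than $2k$ in $G/U$ whenever it has infinite
order.

\noindent
Define $H$ and $V$ as above. Lemma \ref{dimensions} gives
$$
\sum_{i=1}^k\dim H^1(\gen{g_i},V)<|H|/2\le\dim H^1(G,V).
$$
By Lemma \ref{count} with $N=U$, the $g_i$ do not invariably generate $G$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Every open subgroup of $G_{K,S}$ has the form $G_{L,S'}$, where $S'$ is
the set of places above $S$, so Theorem \ref{main} applies to it. Given
$g_1,\dots,g_k$, we therefore obtain a chain of open subgroups
$G_{K,S}>U_1>U_2>\cdots$ each of which contains a conjugate of every
$g_i$. For fixed $i$ the sets $\{x\mid g_i^x\in U_j\}$ are closed,
nonempty and nested. So a conjugate of $g_i$ lies in $\bigcap_jU_j$. This
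proves (i).

If (ii) failed for some $k$, then every finite quotient of $G$ would have
a nonempty set of invariably generating $k$-tuples. These finite sets form
an inverse system. A point of its limit would generate $G$ invariably,
contrary to Theorem \ref{main}.
\end{proof}

With a single prime $p$ available, we use class groups instead. Let
$F_n=\Q(\mu_{p^n})$, and let $h_n$ be its class number.

\begin{lemma}[Washington]\label{class}
Infinitely many primes divide at least one of the numbers $h_n$.
\end{lemma}

\begin{proof}
The relative class number satisfies
$\log h_n^-\sim\frac14[F_n:\Q]\log p^n$ \cite[Theorem 4.20]{Wa}. The
exponent of $p$ in $h_n$ is $O(p^n)$ by Iwasawa's formula
\cite[Theorem 13.13]{Wa}. The exponent of any other fixed prime is bounded
\cite{Wa2}. So finitely many primes cannot account for the growth of
$h_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
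Let $\kappa:\Gal(\overline\Q/\Q)\to\Z_p^*$ be the cyclotomic character.
Call an element $g$ \emph{$m$-large} if $\gen{\kappa(g)}$ contains
$1+p^m\Z_p$. If $\kappa(g)$ has infinite order, then $g$ is $m$-large for
all large $m$. This holds for Haar-almost every $g\in\Gal(\overline\Q/K)$.
It also holds for any lift of Frobenius at a rational prime other than
$p$. Hence we can fix $m\ge1$ such that

(a) the $m$-large elements of $\Gal(\overline\Q/K)$ have measure greater
than $1-\varepsilon$;

(b) the Frobenius elements at the rational primes other than $p$ lying
below $T$ are $m$-large.

By Lemma \ref{class} there is a prime $r$ which divides some $h_n$ but
does not divide $2p\,[K:\Q]\,h_1\cdots h_m$. Take the least such $n$; then
$n>m$. Let $M$ be the maximal unramified elementary abelian $r$-extension
of $F_n$. It is Galois over $\Q$ and unramified outside $p$ and $\infty$.
Put
$$
\Gamma=\Gal(M/\Q),\qquad E=\Gal(M/F_n)\ne0,\qquad A=\Gal(F_n/F_{n-1}).
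$$
The group $A$ has order $p\ne r$, so $E^A$ is the image of
$\sum_{a\in A}a$ on $E$. On the class group of $F_n$ this operator factors
through the class group of $F_{n-1}$, whose order is prime to $r$. Hence
$E^A=0$, and Lemma \ref{split} gives an action of $\Gamma$ on $E$.

If $g$ is $m$-large, then the image of $\gen g$ in $\Gal(F_n/\Q)$ contains
$A$. So $E^g=0$, and $g$ has a fixed point. We claim that the
decomposition group $D\le\Gamma$ at any place of $\Q$ below $T$ fixes a
point. At a prime other than $p$ it is generated by a Frobenius element,
and we use (b). At $\infty$ it has order at most $2$, while $|E|$ is odd.
At $p$, the inertia group $I\lhd D$ maps isomorphically onto
$\Gal(F_n/\Q)$, because $F_n/\Q$ is totally ramified at $p$ and $M/F_n$ is
unramified. The preimage of $A$ in $I$ is cyclic, is normal in $D$, and
has exactly one fixed point. So $D$ fixes that point, and the claim is
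proved.

The image of $\Gal(\overline\Q/K)$ in $\Gamma$ has index dividing
$[K:\Q]$, which is prime to $r$. It therefore contains the normal
$r$-subgroup $E$, and acts transitively. Let $L$ be the fixed field of a
point stabilizer in $\Gal(\overline\Q/K)$. Then $[L:K]=|E|>1$, and $L/K$
is unramified at the finite places not above $p$. A place of $K$ lifts to
$L$ exactly when its decomposition group fixes a point. This holds for
every $v\in T$ by the claim. By (a) and Chebotarev's theorem, it holds for
a set of primes of density greater than $1-\varepsilon$. The last
assertion now follows from Lemma \ref{fix}.
\end{proof}

\noindent{\bf Remark.} The same action shows that, if $S$ contains the
places above $p$, finitely many elements on which $\kappa$ has infinite
order never generate $G_{K,S}$ invariably. So, for every $k$, a
Haar-random $k$-tuple fails to do so with probability $1$.

\section{Curves over finite fields}

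In this section we prove Theorem \ref{curves}. Let $p$ be the
characteristic of $\F_q$, let $\Pi=\pi_1^t(X)$, and let $\Pi^0$ be the
geometric tame fundamental group. There is an exact sequence
$$
1\longrightarrow\Pi^0\longrightarrow\Pi
\stackrel{\deg}{\longrightarrow}\widehat\Z\longrightarrow1.
$$
The group $\Pi^0$ is finitely generated. It is abelian if $X$ is not
hyperbolic. For hyperbolic $X$ we use the following standard facts.

\smallskip
(F1) Let $W\le\Pi^0$ be open and $s$ a prime. The maximal pro-$s$ quotient
of $W$ is either a free pro-$s$ group of finite rank or the pro-$s$
completion of the fundamental group of a closed orientable surface of
genus at least $2$. In particular, its abelianization is a free
$\Z_s$-module. For $s\ne p$ this is Grothendieck's specialization theorem
\cite[Expos\'e XIII]{SGA}. For $s=p$ the quotient is that of the
corresponding projective curve, and is free by a theorem of Shafarevich.

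(F2) Let $U\lhd\Pi^0$ be open, $Q=\Pi^0/U$, and $r\ne p$ a prime. Every
nontrivial irreducible representation $\rho$ of $Q$ occurs in the
$r$-adic homology of $U$ over $\overline\Q_r$, with multiplicity
$(2\gamma-2+\nu)\dim\rho$. This is the tame case of the
Grothendieck--Ogg--Shafarevich formula \cite{Ra}.

(F3) Suppose also that $U\lhd\Pi$, and let $\sigma\in\Pi/U$ lift the
arithmetic Frobenius. The characteristic polynomial of $\sigma$ on the
pro-$r$ part of $U^{\ab}$ lies in $\Z[t]$ and is independent of $r\ne p$.
Its complex roots have absolute value $q^{1/2}$ or $q$. This is Weil's
theorem for the generalized Jacobian of the curve over $\F_q$ which
corresponds to the preimage of $\gen\sigma$ in $\Pi$.
\smallskip

Elements of $\Pi^0$ are the main difficulty. Each of them may have
infinitely many $\Pi$-conjugates in $W^{\ab}$, and we must deal with all of
these at once. The following result makes this possible. For free groups
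it is due to Malestein and Putman \cite{MP}, whose method we follow; for
surfaces compare \cite{Kl}. We write $\Phi(P)$ for the Frattini subgroup.

\begin{proposition}\label{MP}
Let $P$ be a free pro-$s$ group of finite rank, or the pro-$s$ completion
of an orientable surface group of genus $d\ge2$. Then $P$ has a nonzero
complex representation with finite image in which no element of
$P\setminus\Phi(P)$ has eigenvalue $1$.
\end{proposition}

\begin{proof}
We may assume that $P\ne1$. Let $V=P/\Phi(P)$, with coordinates $x_j$ in
the basis given by the standard generators. The polynomial
$$
f(x)=\sum_jx_j\prod_{i<j}(1-x_i^{s-1})
$$
computes the first nonzero coordinate of $x\in V$. So $f(x)\ne0$ for
$x\ne0$. Let $n>2\deg f$ be a power of $s$. Each monomial of $f$ has
positive degree congruent to $1$, and hence to $n$, modulo $s-1$. Raise
one of its positive exponents by a multiple of $s-1$ so that its degree
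becomes $n$. This does not change the function on $V$. Thus
$$
f(x)=\sum_\alpha c_\alpha x^\alpha\qquad(x\in V),
$$
where every $\alpha$ that occurs has total degree $n$ and has an entry
greater than $n/2$.

Let $B$ be the free associative $\F_s$-algebra on one letter $y$ for each
generator, modulo all words of length greater than $n$. In the surface
case call the letters $a_1,b_1,\dots,a_d,b_d$, and impose also the
relation $\prod_t[1+a_t,1+b_t]=1$. Let $J$ be the ideal generated by the
letters. Sending each generator to $1+y$ defines a homomorphism from $P$
to the finite $s$-group $1+J$, and identifies $V$ with $J/J^2$. For
$x\in V$ the power $x^n$ is a well-defined element of $J^n$, namely
$$
x^n=\sum_\alpha x^\alpha m_\alpha,
$$
where $m_\alpha$ is the sum of all words whose letters have multiplicities
$\alpha$.

\smallskip
{\bf Claim.} There is a linear map $\Psi:J^n\to\F_s$ with
$\Psi(x^n)=f(x)$ for all $x\in V$.
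\smallskip

In the free case the $m_\alpha$ are linearly independent, and we set
$\Psi(m_\alpha)=c_\alpha$.

In the surface case the relation reads $\omega+(\text{longer words})=0$,
where $\omega=\sum_t(a_tb_t-b_ta_t)$. Fix $t$, and order the letters with
$a_t$ largest and $b_t$ smallest. Order words of equal length
lexicographically, and regard longer words as smaller. The largest word
in the relation is $a_tb_t$, which does not overlap itself. By the diamond
lemma \cite{Be}, the words of length at most $n$ not containing $a_tb_t$
form a basis of $B$, and every other word is a combination of smaller
basis words. The same holds with $\omega$ in place of the full relation.
Comparing dimensions, $J^n$ is the degree $n$ part of the free algebra
modulo $\omega$.

It follows that $J^n$ is graded by \emph{weights} in $\Z^d$, where $a_t$
has weight $e_t$ and $b_t$ has weight $-e_t$. We show that the $m_\alpha$
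of a given weight $\lambda\ne0$ are linearly independent. Since $d\ge2$,
we can choose $t$ with $\lambda\notin\Z e_t$, and we use the order attached
to this $t$. The largest word in $m_\alpha$ lists its letters in decreasing
order. It could contain $a_tb_t$ only if no other letter occurred, which
is excluded by the choice of $t$. So this word is a basis word, and it is
the leading term of $m_\alpha$. Distinct $\alpha$ have distinct leading
terms, which proves the independence.

We can therefore define $\Psi$ to be zero in weight zero and to satisfy
$\Psi(m_\alpha)=c_\alpha$ in all other weights. If $c_\alpha\ne0$, then
$\alpha$ has an entry greater than $n/2$, so its weight is nonzero. The
claim follows.

Let $\zeta$ be a primitive complex $s$-th root of unity. Then
$1+u\mapsto\zeta^{\Psi(u)}$ is a character of the central subgroup $1+J^n$
of $1+J$. Induce it to $1+J$ and pull back to $P$. Suppose that $z\in P$
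has image $x\ne0$ in $V$. As $n$ is a power of $s$, the image of $z^n$ in
$B$ is $1+x^n$. So $z^n$ acts as the scalar $\zeta^{f(x)}\ne1$, and $z$
has no eigenvalue $1$.
\end{proof}

\begin{lemma}\label{geometric}
Let $X$ be hyperbolic, and let $Z$ be a finite set of nontrivial elements
of $\Pi^0$. Then $\Pi^0$ has a nonzero complex representation with finite
image in which no $\Pi$-conjugate of an element of $Z$ has eigenvalue $1$.
\end{lemma}

\begin{proof}
Choose an open subgroup $W\le\Pi^0$, normal in $\Pi$ and disjoint from
$Z$. Let $\Sigma$ be the set of primes dividing $|\Pi^0:W|$. For
$s\in\Sigma$, (F1) and Proposition \ref{MP} give a representation $\tau_s$
of $W$, with image a finite $s$-group, in which no element outside
$W^s[W,W]$ has eigenvalue $1$. Let $\tau=\bigotimes_{s\in\Sigma}\tau_s$.
A product of roots of unity of pairwise coprime orders equals $1$ only if
each factor does. So $\tau(w)$ has no eigenvalue $1$ as soon as
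$w\notin W^s[W,W]$ for one $s\in\Sigma$.

Let $g$ be a $\Pi$-conjugate of an element of $Z$. Let $e>1$ be its order
modulo $W$, and let $s$ be a prime dividing $e$. Put $h=g^{e/s}$ and
$W_1=\gen hW$. By (F1), the map $W_1\to W_1/W\cong\Z/s\Z$ lifts to a
homomorphism $\varphi:W_1\to\Z_s$. Then $\varphi(h)$ is a unit and
$\varphi(W)\subseteq s\Z_s$. So $\varphi/s$ induces a homomorphism
$W\to\Z/s\Z$ which is nontrivial on $h^s=g^e$. Hence
$g^e\notin W^s[W,W]$, and $\tau(g^e)$ has no eigenvalue $1$.

This applies equally to the $\Pi^0$-conjugates of $g$. Therefore $g^e$,
and with it $g$, has no eigenvalue $1$ in $\Ind_W^{\Pi^0}\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{curves}]
Suppose that $X$ is not hyperbolic. Take generators of the abelian group
$\Pi^0$ together with an element of degree $1$, and let $H$ contain a
conjugate of each. Then $H\Pi^0=\Pi$, so $H\cap\Pi^0$ is normal in $\Pi$.
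It thus contains the chosen generators of $\Pi^0$, and $H=\Pi$. So $\Pi$
is FIG.

Now let $X$ be hyperbolic and let $g_1,\dots,g_k\in\Pi$ be nontrivial. We
show that they do not invariably generate $\Pi$. Let $Z$ be the set of
those $g_i$ which lie in $\Pi^0$. Enlarging the list if necessary, we may
assume that $Z\ne\emptyset$.

Choose an open subgroup $U\le\Pi^0$, normal in $\Pi$ and contained in the
kernel of the representation given by Lemma \ref{geometric}. Put
$Q=\Pi^0/U$. Let $\mathcal X$ be the set of irreducible complex
representations of $Q$ in which no $\Pi$-conjugate of an element of $Z$
has eigenvalue $1$. This set is nonempty and does not contain the trivial
representation. It is stable under $\Pi$ and under Galois conjugation.
So the sum $\eta$ of the corresponding central idempotents lies in
$\Z[1/|Q|][Q]$ and is fixed by $\Pi$.

For a prime $r\nmid p|Q|$ consider the finite $\Pi/U$-module
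$$
E_r=\eta\,(U^{\ab}/rU^{\ab}).
$$
It is nonzero by (F2). We have $\eta\sum_{x\in Q}x=0$, so $E_r^Q=0$.
Similarly $\eta\sum_{x\in\gen{\bar g}}x=0$ for the image $\bar g\in Q$ of
any $g\in Z$, so
\begin{equation}\label{zero}
E_r^{g}=0\qquad(g\in Z).
\end{equation}

We now choose $r$ so as to take care of the remaining elements. Let
$\sigma$ be as in (F3). The subgroup $\gen\sigma\cong\widehat\Z$ has
finite index in $\Pi/U$. So, if $g_i\notin\Pi^0$, there is an integer
$N_i\ge1$ such that the image of $g_i^{N_i}$ in $\Pi/U$ is $\sigma^{d_i}$,
where
$$
d_i=N_i\deg g_i\in\widehat\Z\setminus\{0\}.
$$
Choose $M\ge2$ such that no $d_i$ lies in $M\widehat\Z$. The roots
$\alpha_j$ of the polynomial in (F3) are nonzero and are not roots of
unity. By Lemma \ref{orders}, there is a prime $r\nmid p|Q|$ such that
every eigenvalue of $\sigma$ on $U^{\ab}/rU^{\ab}$ has multiplicative
order divisible by $M$. No $\sigma^{d_i}$ has eigenvalue $1$ on this
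space. Together with \eqref{zero}, this gives $E_r^{g_i}=0$ for all $i$.

Finally, $E_r$ is the quotient of $U$ by a subgroup $U_1$ which is normal
in $\Pi$, namely the preimage of $(1-\eta)(U^{\ab}/rU^{\ab})$. Apply
Lemma \ref{split} to $\Pi/U_1$, with $E=E_r$ and $A=Q$. We obtain a
transitive action of $\Pi$ on $|E_r|>1$ points in which every $g_i$ has a
fixed point. Lemma \ref{fix} completes the proof.
\end{proof}

\section{Open problems}

The following questions are left open by our methods.
\medskip

1. Does Theorem \ref{main} hold when $S$ contains the places above just
one prime? For example, is $G_{\Q,\{2,\infty\}}$ FIG?
\medskip

2. Is there a number field whose maximal unramified extension has a Galois
group that is not FIG?
\medskip

3. For $S$ as in Theorem \ref{main}, how fast can the number of invariable
generators of a finite quotient of $G_{K,S}$ grow with its order?
\medskip

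4. Can the fundamental group of a hyperbolic curve over a $p$-adic field
be FIG?

\end{document}
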